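\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ob}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\dia}{\Diamond}
\newcommand{\ndia}{\overline{\Diamond}}
\newcommand{\minor}{\trianglelefteq}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\True}{\mathsf{T}}

\title{Classifying Behavioral Equivalences by Forbidden Trees:\\
A Minor Theorem for the Linear-Time--Branching-Time Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the preorders on finite-state processes that are precongruences
for parallel composition and renaming and are induced by a set of
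Hennessy--Milner formulas closed under changing action names. They include the
standard preorders from traces to bisimilarity, and they correspond one-to-one
to the minor-closed classes of signed trees. Hence each is given by finitely
many forbidden trees. For any two processes, a computable finite set of trees
determines at once which of these preorders relate them. Each preorder is
first-order definable, P-complete or PSPACE-complete, and the case can be
computed from its forbidden trees. The assumption on action names is
unnecessary for preorders coarser than simulation. In general it is needed:
without it, continuum many congruences lie between failures and readiness.
\end{abstract}

\section{Introduction}

When an algorithm decides \emph{all} behavioral equivalences, which ones should
``all'' include? Van Glabbeek's linear-time--branching-time
spectrum~\cite{vG01} collects the familiar ones. Bisping, Jansen and
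Nestmann~\cite{BJN22} decide a large part of it in one go, by pricing formulas
of Hennessy--Milner logic (HML) in six dimensions and searching for the
cheapest distinguishing formulas. Their answer depends on the chosen
dimensions, and later work chooses different ones~\cite{Bis23}. Is there an
answer that no future addition to the spectrum could change?

\begin{exa}\label{ex:intro}
Take the processes $P_1=a.(b+c)+a.d$ and $P_2=a.(b+d)+a.(c+d)$
of~\cite{BJN22}. Each of the following formulas is true for $P_1$ and false for
$P_2$:
\[
\ob a\neg\ob d,\qquad \ob a(\ob b\wedge\ob c),\qquad
\neg\ob a(\ob b\wedge\ob d),\qquad \neg\ob a(\ob b\wedge\neg\ob c).
\]
The first is a failure observation and the second a simulation observation.
The other two are not cheapest under the prices of~\cite{BJN22}. Nevertheless,
each of the four gives rise to a coarsest way of telling the processes apart
among the infinitely many precongruences studied below. We will see that there
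is no fifth way.
\end{exa}

Instead of listing equivalences, we impose two requirements. A \emph{notion} is
a preorder that is compatible with parallel composition and renaming, and that
is induced by a set of HML formulas in which membership does not depend on
action names. Nothing else is assumed about this set. It need not have a
grammar, be closed under subformulas, or be decidable. We show that the two
requirements alone force a finite description and a decision procedure.

\subsection*{Contributions}
\begin{itemize}
\item We \emph{classify all notions}. They correspond exactly to the classes of
signed trees that are closed under a minor order, and each class has finitely
many forbidden minors (Theorem~\ref{thm:class}).
\item We \emph{decide all notions at once}. Every pair of processes has a
computable finite fingerprint, which yields the finest notion relating the pair
and all coarsest notions distinguishing it (Theorem~\ref{thm:finger}).
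\item We \emph{determine the complexity of every notion}. It is first-order
definable, P-complete or PSPACE-complete, according to a decidable criterion
(Theorem~\ref{thm:tri}).
\item We \emph{delimit the assumption on action names}. It can be dropped for
preorders coarser than simulation (Theorem~\ref{thm:sim}), but not between
failures and readiness (Theorem~\ref{thm:wild}).
\end{itemize}
Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:related} discusses
earlier work, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries: Observations, Contexts, and Notions}\label{sec:prelim}

\subsection{Processes and Observation Languages}

We fix a countably infinite set $\Sigma$ of actions, all of them visible. A
\emph{process} is a state of a labeled transition system (LTS) with finitely
many states and transitions. Algorithms receive this LTS as input. We use
$\mathbf 0$, $a.p$ and $p+q$ as in CCS. By $q/a$ and $Q/a$ we denote the sets
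of $a$-successors of a state $q$ and of a set $Q$ of states.

\begin{defi}[Hennessy--Milner logic~\cite{HM85}]
Formulas are given by
$\varphi::=\ob a\varphi\mid\neg\varphi\mid\bigwedge_{i\in I}\varphi_i$ with
$a\in\Sigma$ and $I$ finite. We have $p\models\ob a\varphi$ if some state in
$p/a$ satisfies $\varphi$. The empty conjunction is $\True$, and $\ob a$
abbreviates $\ob a\True$. Disjunctions are finite and defined as usual. We
write $\varphi\equiv\psi$ if the same processes satisfy both formulas.
\end{defi}

A formula \emph{distinguishes} $p$ from $q$ if it is true at $p$ and false at
$q$. An \emph{observation language} is any set $\Obs$ of formulas. It induces
the preorder $\preceq_\Obs$, where $p\preceq_\Obs q$ if no member of $\Obs$
distinguishes $p$ from $q$. A preorder $\preceq$ \emph{preserves} $\varphi$ if
$p\preceq q$ and $p\models\varphi$ imply $q\models\varphi$. Conjunctions and
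disjunctions of preserved formulas are preserved.

\begin{defi}[Schematic languages]
A language is \emph{schematic} if it is closed under replacing the action at a
single occurrence of a modality by any other action.
\end{defi}

Every bound on a formula price that ignores action names defines a schematic
language. This covers the prices of~\cite{BJN22,Bis23}, with repeated conjuncts
counted separately.

\subsection{Contexts}

We describe process contexts by transducers, following Larsen and
Xinxin~\cite{LX91}.

\begin{defi}[Contexts]
A \emph{context} is a state of a finite system with transitions
$c\step{a/b}c'$, where $a\in\Sigma\cup\{\bullet\}$ is the input and
$b\in\Sigma$ the output. Transitions with input $\bullet$ are \emph{idle}. The
process $c[p]$ has the transitions
\[
c[p]\step b c'[p']\ \text{ if } c\step{a/b}c' \text{ and } p\step a p',
\qquad\quad
c[p]\step b c'[p]\ \text{ if } c\step{\bullet/b}c'.
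\]
A preorder is \emph{compositional} if $p\preceq q$ implies
$c[p]\preceq c[q]$ for all contexts $c$.
\end{defi}

\begin{rem}
A preorder $\preceq_\Obs$ is compositional exactly if it is a precongruence for
two CSP operators: parallel composition with synchronization on a set of
actions, and renaming by a finite relation. Indeed, on the finitely many
actions of two given processes, both operators act as contexts. So do prefixing
and choice.

Conversely, give each transition of a context $c$ a fresh name. Rename $p$ so
that each $a$-step is also offered under the names of all transitions with
input $a$. Run the result in parallel with the graph of $c$, labeled by these
names. Synchronize on the original actions of the two processes and on the
names of non-idle transitions. Finally rename each name to its output. This
produces $c[p]$ up to isomorphism.
\end{rem}

Contexts compose: by a product construction, $c[d[p]]$ is isomorphic to $e[p]$
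for a context $e$ that does not depend on $p$. Formulas can also be pulled back
through contexts~\cite{LX91}. Let $\varphi\mapsto\varphi^c$ commute with $\neg$
and $\bigwedge$, and put
\begin{equation}\label{eq:pull}
(\ob b\varphi)^c\;=\bigvee_{c\step{a/b}c',\ a\in\Sigma}\ob a\varphi^{c'}
\;\vee\bigvee_{c\step{\bullet/b}c'}\varphi^{c'} .
\end{equation}
By induction, $c[p]\models\varphi$ iff $p\models\varphi^c$. Thus a
compositional preorder that preserves $\varphi$ preserves every $\varphi^c$.
Conversely, $\preceq_\Obs$ is compositional if it preserves $\varphi^c$ for all
$\varphi\in\Obs$ and all $c$.

\begin{defi}[Notions]
A \emph{notion} is a compositional preorder induced by a schematic language.
\end{defi}

\section{A Tree Order to Chart the Spectrum}\label{sec:order}

This section shows that the effect of contexts on formulas is described exactly
by an order on trees, and derives the classification from this.

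\subsection{Trees and Minors}

\begin{defi}[Trees and instances]
A \emph{tree} is a finite multiset of branches. A \emph{branch} is either
$\dia t$ (\emph{positive}) or $\ndia t$ (\emph{negative}) for a tree $t$. We
write $\top$ for the empty tree and $\uplus$ for multiset union, and identify a
branch with the tree that consists of it. The branch $\bar\beta$ is $\beta$
with its outermost sign reversed.

The \emph{instances} of $\dia t$ and $\ndia t$ are the formulas $\ob a\chi$ and
$\neg\ob a\chi$, respectively, where $a\in\Sigma$ and the \emph{body} $\chi$ is
an instance of $t$. An instance of a tree is a conjunction with one instance of
each of its branches.
\end{defi}

We picture trees as rooted trees with signed edges. The \emph{size} is the
number of edges, and the \emph{depth} is the modal depth of an instance. Up to
equivalence, negating an instance of $\beta$ gives an instance of $\bar\beta$.

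\begin{defi}[Minors]\label{def:minor}
The relation $s\minor t$, read ``$s$ is a minor of $t$,'' is defined by
recursion on $t$:
\begin{description}
\item[(M1)] For $k\ne1$, $s\minor\beta_1\uplus\dots\uplus\beta_k$ iff
$s=s_1\uplus\dots\uplus s_k$ for trees $s_i\minor\beta_i$.
\item[(M2)] $s\minor\dia t$ iff $s\minor t$, or $s=\dia r$ with $r\minor t$.
\item[(M3)] $s\minor\ndia t$ iff every branch $\alpha$ of $s$ satisfies
$\bar\alpha\minor t$, or is $\ndia r$ with $r\minor t$.
\end{description}
\end{defi}

Intuitively, one may delete branches, contract edges and copy negative
branches. Contracting a negative edge reverses the signs directly below it.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item We have $\top\minor t$ and $t\minor t$. If $s\uplus s'\minor t$, then
$s\minor t$.
\item We have $s\minor t\uplus u$ iff $s=s_1\uplus s_2$ with $s_1\minor t$ and
$s_2\minor u$. The operations $\uplus$, $\dia$ and $\ndia$ are monotone.
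\item For branches, $\alpha\minor\beta$ iff $\bar\alpha\minor\bar\beta$.
\item The relation $\minor$ is transitive.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 is a direct induction on $t$, and item 2 follows from the definition.
For item 3, both $\alpha\minor\dia t$ and $\bar\alpha\minor\ndia t$ say that
$\alpha\minor t$, or that $\alpha=\dia r$ with $r\minor t$.

For item 4, let $r\minor s\minor t$ and use induction on $t$. In case (M1),
item 2 splits $r$ along the decomposition of $s$. In case $t=\dia t'$, either
$s\minor t'$, or $s=\dia s'$ with $s'\minor t'$. In both cases (M2) and the
induction hypothesis give $r\minor t$.

Now let $t=\ndia t'$ and let $\alpha$ be a branch of $r$. By items 1 and 2,
$\alpha\minor\beta$ for a branch $\beta$ of $s$. If $\bar\beta\minor t'$, then
$\bar\alpha\minor\bar\beta\minor t'$. Otherwise $\beta=\ndia s'$ with
$s'\minor t'$, so $\bar\alpha\minor s'$, or $\alpha=\ndia r'$ with
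$r'\minor s'$. In each case the induction hypothesis gives the condition on
$\alpha$ in (M3).
\end{proof}

We will often use the following consequences, where $\alpha$ is a branch:
\begin{equation}\label{eq:rules}
t\minor\dia t,\qquad \ndia t\uplus\ndia t\minor\ndia t,\qquad
\alpha\minor t\ \text{ implies }\ \bar\alpha\minor\ndia t .
\end{equation}
A \emph{pruning} of $t$ arises by deleting branches at any levels. Prunings are
minors.

For rooted trees with labeled vertices, say that $A$ \emph{embeds} in $B$ in
either of two cases: $A$ embeds in an immediate subtree of $B$, or the roots
have the same label and the immediate subtrees of $A$ embed in distinct
immediate subtrees of $B$. Kruskal's theorem~\cite{Kru60} states that every
infinite sequence $A_1,A_2,\dots$ of finite trees over finitely many labels has
indices $i<j$ such that $A_i$ embeds in $A_j$.

\begin{lem}\label{lem:wqo}
The relation $\minor$ is a well-quasi-order on branches. In particular, every
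set of branches has a finite subset that contains a minor of each member.
\end{lem}
\begin{proof}
Let $\ell(\dia t)$ have root label $+$ and immediate subtrees $\ell(\beta)$ for
$\beta\in t$. Let $\ell(\ndia t)$ have root label $-$ and immediate subtrees
$\ell(\bar\beta)$ for $\beta\in t$. By Kruskal's theorem, it suffices to show
that $\alpha\minor\beta$ whenever $\ell(\alpha)$ embeds in $\ell(\beta)$. We
use induction on $\beta$.

Each immediate subtree of $\ell(\beta)$ is $\ell(\beta')$ for some
$\beta'\minor\beta$, by~\eqref{eq:rules}. This settles the first case of an
embedding. In the second case, $\alpha=\sigma s$ and $\beta=\sigma t$ with the
same sign $\sigma$. By induction and Lemma~\ref{lem:basic}(3), the branches of
$s$ are minors of distinct branches of $t$. Hence $s\minor t$ and
$\alpha\minor\beta$.
\end{proof}

\subsection{Contexts Produce Exactly the Minors}

A formula is \emph{generic} if its modalities carry pairwise different actions.
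A formula $\gamma$ \emph{yields} a tree $s$ if every instance of $s$ is
equivalent to $\gamma^c$ for some context $c$. A compositional preorder that
preserves $\gamma$ then preserves all instances of $s$.

Contexts can be \emph{glued}. Suppose that $\gamma_1,\dots,\gamma_k$ use
pairwise disjoint sets of actions and that $c_1,\dots,c_k$ are contexts. Let
$c$ be a new state that has, for each $i$, those transitions of $c_i$ whose
output occurs in $\gamma_i$. Then $\gamma_i^c=\gamma_i^{c_i}$ for all $i$.

\begin{lem}\label{lem:ctx}
\begin{enumerate}
\item A generic instance of $t$ yields every minor of $t$.
\item If $\psi$ is an instance of $t$ and $c$ is a context, then $\psi^c$ is
equivalent to a disjunction of instances of minors of $t$.
\end{enumerate}
\end{lem}
\begin{proof}
Both parts are inductions on $t$.

(1) Let $\gamma$ be the generic instance and $\psi$ an instance of
$s\minor t$. Case (M1) follows by gluing.

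Let $t=\dia t'$ and $\gamma=\ob b\gamma'$. If $s\minor t'$, let $c$ have the
single transition $c\step{\bullet/b}c'$, where $\gamma'^{\,c'}\equiv\psi$.
Otherwise $\psi=\ob a\chi$ for an instance $\chi$ of a minor of $t'$. Then let
$c$ have the single transition $c\step{a/b}c'$, where
$\gamma'^{\,c'}\equiv\chi$.

Let $t=\ndia t'$ and $\gamma=\neg\ob b\gamma'$. We give $c$ one transition for
each branch $\alpha$ of $s$, with conjunct $\psi_\alpha$. If
$\bar\alpha\minor t'$, it is $c\step{\bullet/b}c_\alpha$, where
$\gamma'^{\,c_\alpha}\equiv\neg\psi_\alpha$. Otherwise
$\psi_\alpha=\neg\ob a\chi$ for an instance $\chi$ of a minor of $t'$, and the
transition is $c\step{a/b}c_\alpha$, where $\gamma'^{\,c_\alpha}\equiv\chi$.
By~\eqref{eq:pull}, $\gamma^c\equiv\bigwedge_\alpha\psi_\alpha$.

(2) In case (M1), distribute the conjunction over the disjunctions. For
$t=\dia t'$, equation~\eqref{eq:pull} and the induction hypothesis express
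$\psi^c$ as a disjunction of formulas $\ob a\chi$ and $\chi$, where each $\chi$
is an instance of a minor of $t'$. These are instances of minors of $t$ by
(M2).

For $t=\ndia t'$, we likewise get a conjunction of formulas $\neg\ob a\chi$ and
$\neg\chi$. Each $\neg\chi$ is a disjunction of instances of branches $\alpha$
with $\bar\alpha\minor t'$. After distributing, every disjunct is an instance
of a tree that satisfies (M3).
\end{proof}

Instances of trees contain neither double negations nor negated conjunctions.
The next lemma shows that this loses nothing.

\begin{lem}\label{lem:nf}
Let $\gamma$ be a generic formula obtained from $\varphi$ by changing actions.
Then $\varphi$ is equivalent to a disjunction of instances of trees that
$\gamma$ yields.
\end{lem}
\begin{proof}
By induction on $\varphi$, we prove the claim for $(\varphi,\gamma)$ and for
$(\neg\varphi,\neg\gamma)$ together. An outermost negation swaps the two
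claims.

Let $\varphi=\ob a\varphi'$ and $\gamma=\ob b\gamma'$. Write
$\varphi'\equiv\bigvee_j\chi_j$, where $\chi_j$ is an instance of a tree $t_j$
that $\gamma'$ yields. Then $\varphi\equiv\bigvee_j\ob a\chi_j$ and
$\neg\varphi\equiv\bigwedge_j\neg\ob a\chi_j$. As in Lemma~\ref{lem:ctx}(1),
$\gamma$ yields each $\dia t_j$ using one non-idle initial transition, and
$\neg\gamma$ yields $\biguplus_j\ndia t_j$ using one for each $j$.

Let $\varphi=\bigwedge_i\varphi_i$ and $\gamma=\bigwedge_i\gamma_i$. The claim
for $\varphi$ follows by distributing and gluing. For
$\neg\varphi\equiv\bigvee_i\neg\varphi_i$, first suppose that some $\gamma_i$
is unsatisfiable. Then so is $\varphi_i$, because $\varphi_i\equiv\gamma_i^c$
for a one-state context $c$. So $\neg\varphi\equiv\neg\gamma\equiv\True$, and
$\neg\gamma$ yields $\top$. Otherwise each $\gamma_i$ has a model. Read as a
context $c_i$ with idle transitions only, it gives
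$\gamma_i^{c_i}\equiv\True$. By gluing, $\neg\gamma$ then yields every tree
that some $\neg\gamma_j$ yields.
\end{proof}

\subsection{A Test for Every Tree}

As in~\cite{BJN22}, we compare one process with a set of processes. A
\emph{test} is a pair $(p,Q)$ with $Q$ finite. A formula \emph{separates} it if
it is true at $p$ and false on all of $Q$. A tree separates it if one of its
instances does.

\begin{lem}\label{lem:test}
For tests $(p_i,Q_i)$ and signs $\sigma_i\in\{\dia,\ndia\}$, $1\le i\le k$,
there is a test $(p,Q)$ with $|Q|=k$ and the following properties.
\begin{enumerate}
\item If $t_i$ separates $(p_i,Q_i)$ for each $i$, then
$\biguplus_i\sigma_it_i$ separates $(p,Q)$.
\item Every tree that separates $(p,Q)$ contains
$\biguplus_i\sigma_it_i$ as a sub-multiset, for some trees $t_i$ separating
$(p_i,Q_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose distinct actions $a_i$. Put $x_i=\sum_{q\in Q_i}a_i.q$ and
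$y_i=x_i+a_i.p_i$. The formula $\ob{a_i}\chi$ has different truth values at
$x_i$ and $y_i$ exactly if $\chi$ separates $(p_i,Q_i)$. In that case it is
true at $y_i$. Let $(g_i,h_i)$ be $(y_i,x_i)$ if $\sigma_i=\dia$, and
$(x_i,y_i)$ otherwise. Define
\[
p=\sum_i g_i,\qquad q_j=h_j+\sum_{i\ne j}g_i,\qquad Q=\{q_1,\dots,q_k\}.
\]
Property 1 is immediate. For property 2, a separating instance has, for each
$j$, a conjunct that distinguishes $p$ from $q_j$. These two processes differ
only in their $a_j$-successors. So the conjunct has action $a_j$ and sign
$\sigma_j$, and its body separates $(p_j,Q_j)$. Different $j$ give different
conjuncts.
\end{proof}

Applying the lemma recursively along a tree $s$ gives its \emph{canonical test}
$\Theta(s)$, starting from $\Theta(\top)=(\mathbf 0,\emptyset)$. The tree $s$
separates $\Theta(s)$, and every tree that separates $\Theta(s)$ has $s$ as a
pruning. For a branch $\beta$, the test $\Theta(\beta)$ has the form
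$(p,\{q\})$.

\subsection{The Classification}

\begin{defi}[Classes]
A \emph{class} is a set $K$ of branches such that $\alpha\minor\beta\in K$
implies $\alpha\in K$ for all branches $\alpha$. We write $\preceq_K$ for the
preorder induced by the instances of its members. For a tree $t$, we write
$t\in K$ if all its branches lie in $K$.
\end{defi}

By Lemma~\ref{lem:basic}, $s\minor t\in K$ implies $s\in K$ for trees as well.

\begin{thm}[Minor theorem]\label{thm:class}
\begin{enumerate}
\item The map $K\mapsto{\preceq_K}$ is a bijection from classes to notions.
Moreover, $K\subseteq K'$ iff ${\preceq_{K'}}\subseteq{\preceq_K}$.
\item Every class $K$ has a finite set of \emph{obstructions}: branches such
that $\beta\in K$ iff none of them is a minor of $\beta$.
\end{enumerate}
In particular, there are only countably many notions, and there is no infinite
chain of ever coarser ones.
\end{thm}
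\begin{proof}
\emph{Every class gives a notion.} The instances of the members of $K$ form a
schematic language. Let $\psi$ be one of them. By Lemma~\ref{lem:ctx}(2),
$\psi^c$ is equivalent to a disjunction of conjunctions of such instances. So
$\preceq_K$ preserves $\psi^c$ and is compositional.

\emph{Every notion comes from a class.} Let $\preceq_\Obs$ be compositional,
and let $K$ be the set of branches all of whose instances it preserves. By
Lemma~\ref{lem:ctx}(1), $K$ is a class, and $t\in K$ whenever $\preceq_\Obs$
preserves a generic instance of the tree $t$. Clearly
${\preceq_\Obs}\subseteq{\preceq_K}$.

Now let $\Obs$ be schematic and $\varphi\in\Obs$. Then $\Obs$ contains a
generic formula $\gamma$ obtained from $\varphi$ by changing actions. All
instances of a tree that $\gamma$ yields are preserved by $\preceq_\Obs$, so
every such tree lies in $K$. By Lemma~\ref{lem:nf}, $\preceq_K$ preserves
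$\varphi$. Hence ${\preceq_K}\subseteq{\preceq_\Obs}$.

\emph{Inclusions are reflected.} Clearly $K\subseteq K'$ implies
${\preceq_{K'}}\subseteq{\preceq_K}$. Let $\beta\in K\setminus K'$ and
$\Theta(\beta)=(p,\{q\})$. Then $p\not\preceq_Kq$. Every branch that separates
this test has the minor $\beta$ and so lies outside $K'$. Hence
$p\preceq_{K'}q$.

For item 2, apply Lemma~\ref{lem:wqo} to the complement of $K$. Finally,
suppose $K_1\supsetneq K_2\supsetneq\cdots$, and pick
$\beta_i\in K_i\setminus K_{i+1}$. Then $\beta_i\minor\beta_j$ holds for no
$i<j$, contrary to Lemma~\ref{lem:wqo}.
\end{proof}

The inverse of $\preceq_K$ belongs to the class
$\bar K=\{\bar\beta\mid\beta\in K\}$. So the equivalence induced by
$\preceq_K$ is itself a notion, with class $K\cup\bar K$. All our results
therefore apply to equivalences as well.

\begin{cor}\label{cor:crit}
Let $X$ be a set of branches that contains every nonempty pruning of its
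members. The instances of the members of $X$ induce a compositional preorder
iff $X$ is a class.
\end{cor}
\begin{proof}
One direction is Theorem~\ref{thm:class}. For the other, let the preorder be
compositional, with class $K\supseteq X$ as in the proof above. For
$\beta\in K$, some member of $X$ must separate $\Theta(\beta)$. It has $\beta$
as a pruning, so $\beta\in X$.
\end{proof}

\begin{exa}
Bisimilarity has no obstructions. Simulation has the obstructions $\ndia\top$
and $\dia\ndia\top$. Trace inclusion has these two and
$\dia(\dia\top\uplus\dia\top)$.

Ready simulation allows negative edges only at leaves, and $n$-nested
simulation allows fewer than $n$ negative edges on each path. Inspection of
(M1)--(M3) shows that both conditions are minor-closed. So are the conditions
defining enabledness, failures, readiness, failure traces, ready traces,
impossible futures and possible futures. Thus all named preorders
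of~\cite{BJN22} are notions.

In contrast, take the trees without negative edges in which every vertex has at
most two children. They form the price bound $(\infty,\infty,2,2,0,0)$
of~\cite{BJN22}. Contracting an edge can produce three children, so this
preorder is not compositional.
\end{exa}

\section{Deciding the Whole Spectrum}\label{sec:decide}

\subsection{All Notions at Once}

\begin{defi}[Fingerprints]
A \emph{fingerprint} of $(p,q)$ is a set $\Delta$ of pairwise incomparable
branches that separate $(p,\{q\})$, such that every separating branch has a
minor in $\Delta$.
\end{defi}

\begin{thm}\label{thm:finger}
Every pair of processes has a finite fingerprint $\Delta$, which can be
computed. For every class $K$, we have $p\preceq_Kq$ iff
$K\cap\Delta=\emptyset$. Hence:
\begin{enumerate}
\item there is a finest notion relating $p$ to $q$, and $\Delta$ is a set of
obstructions for it;
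\item the coarsest notions not relating $p$ to $q$ are those of the classes
$\{\alpha\mid\alpha\minor\beta\}$ with $\beta\in\Delta$.
\end{enumerate}
\end{thm}
\begin{proof}
Existence and finiteness follow from Lemma~\ref{lem:wqo}. The statement about
$K$, and with it the two items, holds because classes are minor-closed. It
remains to compute $\Delta$.

We first show that $v\minor u$ whenever the subtree $v$ of $u$ is reached
through an even number of negative edges. If there are none, this follows from
$t\minor\dia t$. Otherwise let $\ndia t$ be the topmost negative branch on the
way, so that $\ndia t\minor u$. An odd number of negative edges leads from $t$
to $v$. Climbing this path with~\eqref{eq:rules} gives $\bar\alpha\minor t$ for
every branch $\alpha$ of $v$. So $v\minor\ndia t$ by (M3).

Let the LTS have $n$ states, and let $\beta$ be a separating branch. Among the
separating branches that are minors of $\beta$, choose one of least size,
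together with a separating instance. Each conjunction in this instance is true
at some set of states of the LTS. It has at most $n$ conjuncts, since otherwise
one could be deleted without changing that set.

Two conjunctions on one path cannot have the same set and an even number of
negative edges between them. Otherwise we could replace the upper one by the
lower one and obtain a smaller separating minor. So the depth is at most
$2^{n+1}$.

Only finitely many branches meet these two bounds. All actions outside the LTS
behave alike, so finitely many instances of each need to be checked. As
$\minor$ is decidable by Definition~\ref{def:minor}, we can select the minimal
separating branches.
\end{proof}

\begin{exa}
We compute the fingerprint for Example~\ref{ex:intro}. A separating instance of
a branch has the outermost action $a$. All $a$-successors have depth one, so
the conjuncts of the body can be pruned to the form $\ob x$ or $\neg\ob x$.

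For a positive branch, the body needs a negative conjunct, or both $\ob b$ and
$\ob c$. For a negative branch, the body needs $\ob b$ or $\ob c$ to exclude
the state $d$, and a second conjunct to exclude $b+c$. Hence the fingerprint
consists of the shapes of the four formulas given there:
\[
\dia\ndia\top,\qquad \dia(\dia\top\uplus\dia\top),\qquad
\ndia(\dia\top\uplus\dia\top),\qquad \ndia(\dia\top\uplus\ndia\top).
\]
\end{exa}

\subsection{Types and the Trichotomy}

For the rest of this section, fix a class $K$. A \emph{frame} is a tree with
one hole, given by $G::=[\cdot]\mid u\uplus G\mid\dia G\mid\ndia G$.

\begin{defi}[Types]
Write $s\sqsubseteq t$ if $G[t]\in K$ implies $G[s]\in K$ for all frames $G$.
The equivalence classes of this preorder are the \emph{types}.
\end{defi}

Clearly $s\minor t$ implies $s\sqsubseteq t$. The operations $\uplus$, $\dia$
and $\ndia$ induce monotone operations on types. The types contained in $K$
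form a downward-closed set, and every other type is disjoint from $K$.

\begin{lem}\label{lem:types}
There are finitely many types. Their order and operations can be computed from
obstructions for $K$.
\end{lem}
\begin{proof}
Let $k\ge1$ bound the sizes of the obstructions. The \emph{profile} of $t$ is
its set of minors of size at most $k$. There are finitely many profiles, and
the profile of $t$ determines whether $t\in K$. By
Definition~\ref{def:minor} and Lemma~\ref{lem:basic}(2), the profiles of
$t\uplus u$, $\dia t$ and $\ndia t$ can be computed from those of $t$ and $u$.
So trees with equal profiles have equal types. All profiles, and all maps that
frames induce on them, can be generated by finite closure computations. This
gives $\sqsubseteq$.
\end{proof}

We always have $\tau\sqsubseteq\dia\tau$ and
$\tau\sqsubseteq\tau\uplus\tau$. A type is \emph{conjunctive} if
$\tau\uplus\tau=\tau$. By~\eqref{eq:rules}, every type $\ndia\tau$ is
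conjunctive.

\begin{defi}
The class $K$ is \emph{bounded} if its members have bounded depth. It is
\emph{branching} if all types satisfy
\[
\dia\tau=\tau\quad\Longrightarrow\quad\tau\uplus\tau=\tau .
\]
\end{defi}

In words, a class is branching if every observation that may be postponed
indefinitely may also be made twice. Bounded classes are branching. Indeed, let
$t$ have a type $\tau=\dia\tau$. Then $G[t]\in K$ would imply
$G[\dia^mt]\in K$ for all $m$. So no frame puts $t$ into $K$, and
$t\uplus t\sqsubseteq t$ holds vacuously.

\begin{thm}[Trichotomy]\label{thm:tri}
Consider the problem of deciding $p\preceq_Kq$ for two states of a given LTS.
\begin{enumerate}
\item If $K$ is bounded, the problem is first-order definable, with states and
actions as the elements of the structure. It thus lies in $\mathrm{AC}^0$.
\item If $K$ is unbounded and branching, the problem is P-complete.
\item If $K$ is not branching, the problem is PSPACE-complete.
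\end{enumerate}
The case can be computed from obstructions for $K$.
\end{thm}

\begin{exa}
Ready simulation has three types: that of $\top$, that of the other trees in
$K$, and that of the trees outside $K$. All three are conjunctive, so the
problem is P-complete. For trace inclusion, $\dia\top$ and $\dia\dia\top$ have
the same type. This type is not conjunctive, as the frame $\dia[\cdot]$ shows.
So the problem is PSPACE-complete.
\end{exa}

The next two subsections prove the theorem.

\subsection{One Algorithm for the Upper Bounds}

Let $N$ be the number of types, and write $m\tau$ for the $m$-fold union of
$\tau$. The chain $\tau\sqsubseteq2\tau\sqsubseteq\cdots$ is constant from its
first repetition on. Hence $m\tau\sqsubseteq N\tau$ for all $m$.

Fix an LTS with $n$ states. An \emph{entry} is a tuple $(p,q,\sigma,\tau)$ of
two states, a sign and a type. It is \emph{valid} if $p$ is distinguished from
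$q$ by an instance of a branch $\sigma t$, where $t$ has type at most $\tau$.
Its \emph{rank} is the least depth of such a branch. We have
$p\not\preceq_Kq$ iff some entry $(p,q,\sigma,\tau)$ with
$\sigma\tau\subseteq K$ is valid.

We compute the valid entries in rounds. Each round combines entries already
found, according to a plan.

\begin{defi}[Plans]
Plans are defined inductively. A \emph{plan for $(p,\tau)$} consists of a set
$S$ of pairs of a sign and a type, and of at most $N^2$ \emph{steps}
$(a_i,p_i,\tau_i,\pi_i)$. Here $p\step{a_i}p_i$, and $\pi_i$ is a plan for
$(p_i,\tau_i)$. We require:
\begin{description}
\item[(P1)] $\biguplus_{(\sigma,\rho)\in S}N(\sigma\rho)\;\uplus\;
\biguplus_i\dia\tau_i\;\sqsubseteq\;\tau$.
\item[(P2)] At most one step has $\tau_i=\tau$, and none if $K$ is branching.
\end{description}
Relative to a set $L$ of entries, the plan \emph{excludes} a state $q$ if
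$(p,q,\sigma,\rho)\in L$ for some $(\sigma,\rho)\in S$, or if some $\pi_i$
excludes every state in $q/a_i$.
\end{defi}

Note that (P1) implies $\tau_i\sqsubseteq\tau$ for all steps.

\begin{lem}\label{lem:plans}
\begin{enumerate}
\item Let all entries in $L$ be valid. For each plan for $(p,\tau)$, some
instance of a tree of type at most $\tau$ is true at $p$ and false at all
excluded states.
\item Let $L$ contain all valid entries of rank at most $d$. Let
$p\models\psi$, where $\psi$ is an instance of a tree of depth at most $d$ and
type at most $\tau$. Then some plan for $(p,\tau)$ excludes all states at which
$\psi$ is false.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Use induction on the plan. Take the conjunction of a witness for each entry
$(p,q,\sigma,\rho)\in L$ with $(\sigma,\rho)\in S$, and of the formulas
$\ob{a_i}\chi_i$, where $\chi_i$ is the formula for $\pi_i$. Its type is at
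most $\tau$, by (P1) and $m(\sigma\rho)\sqsubseteq N(\sigma\rho)$.

(2) Use induction on $\psi$. Assign to each conjunct the pair $(\sigma,\rho)$
of its sign and the type of its body. If $\tau$ is conjunctive, put all these
pairs into $S$ and use no steps. Each $\sigma\rho$ is at most $\tau$, so (P1)
holds.

Otherwise, put into $S$ all negative pairs, and all positive pairs that occur
at least $N$ times. At most $N^2$ conjuncts remain. Each has the form
$\ob a\chi$, with a body of some type $\rho$. Turn it into a step by choosing
$p'\in p/a$ with $p'\models\chi$ and taking the plan for $(p',\rho)$ that
induction provides for $\chi$.

Since $N(\ndia\rho)=\ndia\rho$, the left side of (P1) is at most the type of
the tree of $\psi$. Two steps of type $\tau$ would give
$\tau\uplus\tau\sqsubseteq\dia\tau\uplus\dia\tau\sqsubseteq\tau$. One such step
gives $\dia\tau=\tau$, which makes $\tau$ conjunctive if $K$ is branching. As
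$\tau$ is not conjunctive, (P2) follows.

In both cases, let $\psi$ be false at $q$. Then some conjunct distinguishes $p$
from $q$. If its pair lies in $S$, the corresponding entry lies in $L$.
Otherwise its body is false on $q/a$, and its step excludes $q$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:tri}]
Let $L_0=\emptyset$. Put $(p,q,\dia,\tau)$ and $(q,p,\ndia,\tau)$ into
$L_{d+1}$ if there are a transition $p\step ap'$ and a plan for $(p',\tau)$
that excludes all of $q/a$ relative to $L_d$. By Lemma~\ref{lem:plans} and
induction, $L_d$ consists of valid entries and contains all those of rank at
most $d$. The construction is monotone. So the sets $L_d$ increase, and after
at most $2Nn^2$ rounds they reach the set of all valid entries.

It remains to decide, given $L_d$, whether some plan for $(p,\tau)$ excludes a
given set $Q$.

\emph{Arbitrary $K$.} Guess $S$ and the triples $(a_i,p_i,\tau_i)$, subject to
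(P1) and (P2). Remove from $Q$ the states excluded through $S$. Guess a
partition of the rest into sets $Q_i$, one for each step. Then check
recursively that some plan for $(p_i,\tau_i)$ excludes $Q_i/a_i$.

The call with $\tau_i=\tau$, if there is one, is made last and reuses the
current space. All other calls strictly decrease the type, so at most $N$ calls
are stored at any time. This takes nondeterministic polynomial space. By
Savitch's theorem, the whole computation is in PSPACE.

\emph{Branching $K$.} Types now decrease at every step, so plans have constant
size. A plan is determined by one of constantly many patterns and a constant
number of transitions. There are polynomially many plans, and each can be
evaluated in polynomial time.

\emph{Bounded $K$.} Plans again have constant size, so $L_{d+1}$ is first-order
definable from $L_d$. If $D$ bounds the depth of the members of $K$, then
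$p\not\preceq_Kq$ iff $L_D$ contains an entry $(p,q,\sigma,\tau)$ with
$\sigma\tau\subseteq K$.
\end{proof}

\subsection{The Lower Bounds}

\begin{proof}[Proof of P-hardness and of effectiveness]
Let $K$ be unbounded. If $\beta\in K$ has depth at least $2m$, then some path
of $\ell(\beta)$ has $m$ vertices with equal labels. By the proof of
Lemma~\ref{lem:wqo}, $\dia^m\top$ or $\ndia\dia^{m-1}\top$ is a minor of
$\beta$. So $K$ or $\bar K$ contains all $\dia^m\top$ with $m\ge1$. Thus
$\preceq_K$ or its inverse lies between bisimilarity and trace inclusion. Sawa
and Jan\v car~\cite{SJ01} proved that every such relation is P-hard under
logspace reductions.

The only branches that are minors of $\dia^m\top$ are the $\dia^j\top$ with
$j\le m$. So if $k\ge1$ bounds the sizes of the obstructions, $K$ is unbounded
iff $\dia^k\top$ lies in $K$ or in $\bar K$. Whether $K$ is branching is
decidable by Lemma~\ref{lem:types}.
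\end{proof}

\begin{proof}[Proof of PSPACE-hardness]
Let $t$ be a tree whose type satisfies $\dia\tau=\tau\ne\tau\uplus\tau$. There
is a frame $G$ with $G[t]\in K$ and $G[t\uplus t]\notin K$. Replace $G$ by
$G[\dia[\cdot]]$ and drop all top-level branches that do not contain the hole.
Now $G$ is a branch whose hole is a leaf, and
\begin{equation}\label{eq:frame}
G[\dia^mt]\in K\ \text{ for all } m\ge0,\qquad G[t\uplus t]\notin K .
\end{equation}

We reduce from universality of nondeterministic finite automata over $\{0,1\}$,
which is PSPACE-complete~\cite{MS72}. Let $I$ be the set of initial states. By
adding a rejecting sink, we may assume that every state has a successor for
both letters. Let $\Theta(t)=(r,R)$. Extend the automaton to an LTS by adding
$\Theta(t)$ and the following:
\begin{itemize}
\item a new state $p$ with loops labeled $0$ and $1$;
\item $\#$-transitions from $p$ and from every automaton state to all of $R$;
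\item $\#$-transitions from $p$ and from every accepting state to $r$.
\end{itemize}
If the automaton rejects a word $w$, take an instance $\chi$ of $t$ that
separates $(r,R)$. Prefixing $\chi$ with the modalities for $w\#$ shows that
$\dia^{|w|+1}t$ separates $(p,I)$. For the other direction we need two claims.

\medskip\noindent
\emph{Claim A. If an instance of a branch $\beta$ distinguishes $p$ from an
automaton state $x$, then $\dia t\minor\beta$. If $\beta$ is negative, then
even $\dia t\uplus\dia t\minor\beta$.}

We use induction on the size of $\beta$. Let $u$ be the tree below its top
edge, $a$ the action of the instance, and $\chi$ its body. Then $a$ is $0$, $1$
or $\#$.
\begin{itemize}
\item Let $a=\#$. Since $R\subseteq x/\#\subseteq p/\#=R\cup\{r\}$, the branch
is positive and $\chi$ separates $(r,R)$. So $t\minor u$ and
$\dia t\minor\dia u=\beta$.
\item Let $a$ be a letter and $\beta=\dia u$. Choose $x'\in x/a$. A conjunct of
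$\chi$ distinguishes $p$ from $x'$. By induction,
$\dia t\minor u\minor\beta$.
\item Let $a$ be a letter and $\beta=\ndia u$. Then $\chi$ is true at some
$x'\in x/a$ and false at $p$. So for some branch $\alpha$ of $u$, an instance
of $\bar\alpha$ distinguishes $p$ from $x'$. By induction
$\dia t\minor\bar\alpha$, hence $\ndia t\minor\alpha\minor u$. Now (M3) gives
$\dia t\uplus\dia t\minor\beta$.
\end{itemize}

\noindent
\emph{Claim B. Let $X$ be a set of automaton states such that every word is
accepted from some member of $X$. If $u$ separates $(p,X)$, then
$t\uplus t\minor u$.}

We use induction on the size of $u$. In a separating instance, drop the
conjuncts that are true on all of $X$. At least one remains, since
$X\neq\emptyset$. If two remain, or a negative one remains, Claim~A gives
$t\uplus t\minor\dia t\uplus\dia t\minor u$.

Otherwise a single conjunct $\ob a\chi$ is false on all of $X$. The set $X$
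contains an accepting state, which has the same $\#$-successors as $p$. So $a$
is a letter, and $\chi$ separates $(p,X/a)$. Every word is accepted from some
member of $X/a$, so the induction hypothesis applies.

\medskip
Finally, build a test $(p^*,\{q^*\})$ by applying Lemma~\ref{lem:test}
recursively along $G$, using $(p,I)$ at the hole. As $G$ and $t$ are fixed,
this is a logspace construction. If $u$ separates $(p,I)$, then $G[u]$
separates the new test. Conversely, every tree that separates the new test has
a pruning $G[u]$ in which $u$ separates $(p,I)$.

If the automaton is not universal, some $G[\dia^mt]$ separates the new test. So
$p^*\not\preceq_Kq^*$ by~\eqref{eq:frame}. If it is universal, Claim~B shows
that every separating branch has the minor $G[t\uplus t]$ and thus lies outside
$K$. So $p^*\preceq_Kq^*$.
\end{proof}

\section{Languages That Depend on Action Names}\label{sec:beyond}

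We now drop the assumption that languages are schematic.

\subsection{Below Simulation, Nothing Is Missing}

\begin{thm}\label{thm:sim}
Let $\Obs$ be any observation language such that $\preceq_\Obs$ is
compositional and contains the simulation preorder. Then $\preceq_\Obs$ is a
notion.
\end{thm}
\begin{proof}
Let $K$ be the class of branches all of whose instances $\preceq_\Obs$
preserves, as in the proof of Theorem~\ref{thm:class}. We must show that
$p\preceq_Kq$ and $p\models\varphi\in\Obs$ imply $q\models\varphi$. Note that
the simulation preorder preserves $\varphi$.

Let $d$ be the modal depth of $\varphi$. A \emph{candidate} is a tree-shaped
process of depth at most $d$ that is simulated by $p$ and satisfies $\varphi$.
The unfolding of $p$ to depth $d$ is a candidate. There are finitely many
candidates up to mutual simulation. Choose a candidate $r$ that is minimal in
the simulation preorder and has the fewest transitions among the candidates
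equivalent to it.

Let $t$ be the tree underlying $r$, with all edges positive, and let $\psi$ be
its instance labeled like $r$. A process satisfies $\psi$ iff it simulates $r$,
and this holds iff there is a homomorphism from $r$ to it. Here homomorphisms
preserve initial states and labeled transitions. It suffices to prove
$t\in K$. For then $p\models\psi$ implies $q\models\psi$, so $q$ simulates $r$
and satisfies $\varphi$.

Let $\gamma$ be a generic instance of $t$, with action $b_e$ at edge $e$. We
show that $\preceq_\Obs$ preserves $\gamma$. Turn $r$ into a context $c$ by
relabeling each edge $e$ with action $a$ as $b_e/a$. Let $x\preceq_\Obs y$ and
$x\models\gamma$. Then $c[x]$ simulates $r$, so it satisfies $\varphi$. Hence
$c[y]\models\varphi$.

The projection $g$ onto the context state is a homomorphism from $c[y]$ to $r$.
So the unfolding of $c[y]$ is a candidate that $r$ simulates. By minimality,
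there is a homomorphism $h$ from $r$ to $c[y]$. The image of $g\circ h$ is a
subtree of $r$ that is equivalent to $r$. By the choice of $r$, it is all of
$r$, and $g\circ h$ is an automorphism.

After composing $h$ with the inverse of this automorphism, we have
$h(v)=v[y_v]$ for every state $v$ of $r$ and suitable states $y_v$. For each
edge $e$ from $v$ to $w$, the only context transition from $v$ to $w$ has input
$b_e$. So $y_v\step{b_e}y_w$. This proves $y\models\gamma$, and hence
$t\in K$.
\end{proof}

\subsection{Between Failures and Readiness Lies a Continuum}

\begin{thm}\label{thm:wild}
There are continuum many compositional preorders $\preceq_\Obs$ that are finer
than the failure preorder, are coarser than the readiness preorder, and induce
pairwise different equivalences. In particular, some of these equivalences are
undecidable.
\end{thm}
\begin{proof}
Let $\Gamma$ be a finite graph with at least one edge. Regard its independent
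sets of size one or two as actions, and let $A_\Gamma$ be the set of these. For
a vertex $v$, put $X_v=\{J\in A_\Gamma\mid v\notin J\}$. For $u\ne v$,
\begin{equation}\label{eq:union}
X_u\cup X_v=
\begin{cases}
A_\Gamma&\text{if $u$ and $v$ are adjacent,}\\
A_\Gamma\setminus\{\{u,v\}\}&\text{otherwise.}
\end{cases}
\end{equation}
Identify a set $X$ of actions with the process $\sum_{b\in X}b.\mathbf 0$, fix
a further action $a$, and put
\[
q_\Gamma=\sum_v a.X_v,\qquad p_\Gamma=q_\Gamma+a.A_\Gamma,\qquad
\varphi_\Gamma=\ob a\chi_\Gamma .
\]
Here $\chi_\Gamma$ is a formula of depth one saying that the set of enabled
actions from $A_\Gamma$ is none of the $X_v$. The processes $p_\Gamma$ and
$q_\Gamma$ have the same failures, and $q_\Gamma$ is below $p_\Gamma$ in the
readiness preorder. The formula $\varphi_\Gamma$ distinguishes $p_\Gamma$ from
$q_\Gamma$.

\medskip\noindent
\emph{Claim. If some $\varphi_{\Gamma'}^{\,c}$ distinguishes $p_\Gamma$ from
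$q_\Gamma$, then $\Gamma$ is bipartite or has a homomorphism to $\Gamma'$.}

One of the disjuncts in~\eqref{eq:pull} distinguishes the two processes. A
disjunct from an idle transition has depth at most one and cannot do so. Hence,
for some context $c'$, the formula $\chi_{\Gamma'}$ is true at $c'[A_\Gamma]$
and false at every $c'[X_v]$.

Let $f(X)$ be the set of actions from $A_{\Gamma'}$ that $c'[X]$ enables. Then
$f(X\cup Y)=f(X)\cup f(Y)$. Each $f(X_v)$ equals $X_{h(v)}$ for a vertex $h(v)$
of $\Gamma'$, while $f(A_\Gamma)$ is not of this form. For every edge $uv$ of
$\Gamma$, we get $X_{h(u)}\cup X_{h(v)}=f(A_\Gamma)$, and so $h(u)\ne h(v)$.

Now apply~\eqref{eq:union} to $\Gamma'$. If $f(A_\Gamma)=A_{\Gamma'}$, then $h$
is a homomorphism. Otherwise $h$ maps all edges to the same pair of vertices,
and $\Gamma$ is bipartite. This proves the claim.

\medskip
By a theorem of Erd\H os~\cite{Erd59}, there are graphs whose girth and
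chromatic number both exceed any given bound. Let $\Gamma_1$ be a triangle.
Choose $\Gamma_{m+1}$ with girth and chromatic number above the number of
vertices of each earlier graph. None of these graphs is bipartite. A later
graph has too large a chromatic number to map to an earlier one. An earlier
graph cannot map to a later one, since its image would be a forest.

For a set $M$ of indices, let $\Obs_M$ consist of the failure observations and
all $\varphi_{\Gamma_m}^{\,c}$ with $m\in M$ and $c$ a context. The induced
preorder is compositional, because the failure preorder is and contexts
compose. Each $\varphi_\Gamma$ is equivalent to a disjunction of readiness
observations. As the readiness preorder is compositional, it preserves all of
$\Obs_M$. By the claim, $p_{\Gamma_m}$ and $q_{\Gamma_m}$ are
$\Obs_M$-equivalent iff $m\notin M$.
\end{proof}

\section{Related Work and Alternatives}\label{sec:related}

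\subsection*{Spectroscopy.}
The game of~\cite{BJN22} is our starting point. Bisping~\cite{Bis23} recasts
spectroscopy as an energy game that is solved in exponential time, and Bisping
and Jansen~\cite{BJ24} treat weak semantics in this way. These algorithms work
relative to a fixed price lattice, which may include preorders that are not
compositional. Theorem~\ref{thm:finger} instead covers the compositional bounds
of every price metric on HML that ignores action names. Minimizing formula
size, which Martens and Groote~\cite{MG23} show to be NP-hard, is a different
problem from finding minimal minors.

\subsection*{Classifications of Congruences.}
De Frutos Escrig et al.~\cite{FGPR13} organize the strong spectrum into uniform
layers and find new semantics there. Results showing that \emph{no further}
congruences exist are closest to ours in aim. Roscoe~\cite{Ros09} identifies
traces, stable failures and revivals as the coarsest finite-observation models
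of CSP. Valmari~\cite{Val13} finds all 40 congruences in a linear-time region,
for operators that include parallel composition and relational renaming. Both
allow internal actions, which we do not, and both concern linear observations.
Mestel and Roscoe~\cite{MR19} reduce refinement to trace refinement for linear
models that are assumed to be recognizable with finite memory. For our notions,
the corresponding finiteness (Lemma~\ref{lem:types}) is a consequence of
compositionality.

\subsection*{Congruence from Modal Characterizations.}
Formula decomposition is due to Larsen and Xinxin~\cite{LX91}. Bloom, Fokkink
and van Glabbeek~\cite{BFG04} use it to derive congruence formats, and
Lemma~\ref{lem:ctx}(2) is an argument of this kind. Gazda and
Fokkink~\cite{GF10} give sufficient conditions on a modal language for
congruence with respect to individual operators. They doubt that an exact
syntactic condition is attainable. Corollary~\ref{cor:crit} gives one for
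schematic, pruning-closed languages, with respect to parallel composition and
renaming together.

\subsection*{Complexity.}
The contrast between polynomial-time bisimilarity and PSPACE-complete trace and
failure equivalence goes back to Kanellakis and Smolka~\cite{KS90}, who also
reduce from automata problems. H\"uttel and Shukla~\cite{HS96} survey the
individual semantics. Sawa and Jan\v car~\cite{SJ01} give the general
P-hardness result used above. Theorem~\ref{thm:tri} provides matching upper and
lower bounds for every notion.

\subsection*{Borrowed Techniques.}
Obtaining algorithms from finite obstruction sets follows the pattern of graph
minor theory~\cite{RS04}. Lemma~\ref{lem:types} is in the tradition of
regularity proofs by well-quasi-orders~\cite{EHR83}. Comparing $a.p+a.q$ with
$a.q$, as Lemma~\ref{lem:test} does, is a familiar device for separating nested
simulations~\cite{GV92}. The proof of Theorem~\ref{thm:sim} uses the idea of
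graph cores~\cite{HN92}.

\section{Conclusion}\label{sec:concl}

The compositional preorders with a schematic modal characterization are exactly
those of the minor-closed classes of signed trees. Each has a finite
description and lies in PSPACE, and a single implication between types marks
the border of tractability. How any two processes compare under all of them is
recorded by a finite fingerprint.

Several questions remain. Our fingerprint algorithm is an exhaustive search,
and we have not determined the best bounds on its running time or output size.
The trichotomy concerns a fixed notion, so the complexity with the obstructions
as part of the input is open. Our constructions also use an unlimited supply of
actions.

Finally, we have treated strong semantics only. With internal actions, a
parallel context cannot suspend its argument, so an idle step no longer simply
contracts an edge. Whether the resulting order on formulas is still a
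well-quasi-order is the natural first question for a classification of the weak
spectrum.

\end{document}
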